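\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\mass}{\mathfrak m}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\CT}{\operatorname{CT}}

\title[On the existence of congruence families]{On the existence of congruence families for weakly holomorphic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
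Recently, Chern, Smoot and Tang proposed using the symmetries of a modular form to predict its congruences modulo all powers of a prime $p$. We classify the families, with moduli growing at least at the Ramanujan--Watson rate, that are shared by all forms of a given weight and symmetry type. For $p\ge5$, and outside an explicit set of weights, such a family exists if and only if one space of cusp forms of weight at most $p+1$ vanishes. Over all levels, weights and primes together, only finitely many types pass this test. In the weight of the partition function, the primes $p\ge5$ that occur are exactly those up to $29$. The main step is an exact formula for the $U_p$-slopes less than one, in integral and half-integral weight, with no ordinarity hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's partition congruences modulo powers of $5$, $7$ and $11$ were proved by Watson \cite{Wat} and Atkin \cite{Atk}. They have many relatives. One is the Andrews--Sellers family for $2$-colored Frobenius partitions, proved by Paule and Radu \cite{PR}:
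\begin{equation}\label{eq:AS}
c\phi_2(n)\equiv0\pmod{5^\alpha}\qquad\text{if }12n\equiv1\pmod{5^\alpha}.
\end{equation}
Another is the internal family of Chern, Smoot and Tang \cite{CST} for the coefficients $\overline p(n)$ of $1/\varphi(-q)$:
\begin{equation}\label{eq:CST}
\overline p(5^{2\alpha+2}n)\equiv\overline p(5^{2\alpha}n)\pmod{5^\alpha}.
\end{equation}
A modular transformation carries each of these to a second family \cite{GSS,CST,CZ}, a phenomenon called congruence multiplicity. The last section of \cite{CST} suggests that such symmetries could predict where congruences exist and where they do not. Smoot \cite{Smo} has asked for a classification of congruence families that covers modular curves of every genus and cusp count.

In this work we classify the families that hold for a whole symmetry type of modular forms.

Throughout, $p\ge5$ is prime and $N$ is a multiple of $24$ prime to $p$. Classical forms have algebraic coefficients, and congruences refer to a fixed $p$-adic valuation $\nu_p$ with $\nu_p(p)=1$. With $q=e^{2\pi i\tau}$ and $n$ running over $\frac1N\Z$, put
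\[
U\Big(\sum_n a(n)q^n\Big):=\sum_n a(pn)q^n .
\]
For a weight $k\in\frac12\Z$, let $e=1$ if $k\in\Z$ and $e=2$ otherwise.

\begin{definition}
A form $\sum a(n)q^n$ of weight $k$ \emph{carries a family} if there is a constant $C$ such that
\begin{equation}\label{eq:family}
a(p^{e\alpha}n)\equiv0\pmod{p^{\alpha-C}}\qquad\text{for all }\alpha\ge0\text{ and all }n.
\end{equation}
\end{definition}

Thus $1/\eta$ carries a family for $p=5,7,11$, and the rate in \eqref{eq:family} is that of Watson's theorem for $p=7$.

Let $\tG$ be the metaplectic cover of $\SL_2(\Z)$, and let $\upsilon$ be the character of $\eta$. A \emph{type} of weight $k$ and level $N$ is a representation $\rho=\upsilon^{2k}\otimes\rho_0$, where $\rho_0$ is an irreducible representation of $\SL_2(\Z/N\Z)/\{\pm1\}$. Its \emph{partner} is $\rho'=\upsilon^{2kp}\otimes\rho_0'$, where $\rho_0'$ is the conjugate of $\rho_0$ by $\operatorname{diag}(p,1)$. We have $\rho''\cong\rho$.

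Let $S_k(\rho)$ be the span of the components of the vector-valued cusp forms of weight $k$ for $\rho$. Let $M_k^!(\rho)$ be the span of the components of the weakly holomorphic forms of weight $k$ for the restrictions of $\rho$ to the groups $\Gamma_0(p^r)$, $r\ge0$. Such a form $f$ has \emph{no constant terms} if $f|\gamma$ has constant term zero for every $\gamma$ in its group $\Gamma_0(p^r)$.

Define the \emph{reduced weight} $w$ by
\[
w\equiv k\ \Big(\mathrm{mod}\ \frac{p-1}{e}\Big),\qquad
\begin{cases}3\le w\le p+1&\text{if }e=1,\\ \frac52\le w\le\frac{p+2}2&\text{if }e=2,\end{cases}
\]
and put
\[
\cW(k,\rho):=\begin{cases}
S_w(\rho)+S_w(\rho')&\text{if }e=1,\\
S_w(\rho)&\text{if }e=2\text{ and }k\equiv w\pmod{p-1},\\
S_w(\rho')&\text{otherwise}.
\end{cases}
\]
We call $(k,p)$ \emph{admissible} if $w\ne3$ and $p\nmid2(k-w)$. For fixed $k\le2$ this excludes finitely many primes. It excludes none if $k$ is an even integer in $[-12,2]$ or a half-integer in $[-\frac{11}2,\frac32]$.

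\begin{theorem}\label{th:main}
Let $(k,p)$ be admissible and let $\rho$ be a type of weight $k$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cW(k,\rho)=0$.
\item[(ii)] Every $f\in M_k^!(\rho)$ with no constant terms carries a family.
\item[(iii)] There is a nonzero $f\in M_k^!(\rho)$ such that $hf$ carries a family for every modular function $h$ on $\mathrm X_0(p)$ with no pole away from the cusp $[0]$.
\end{enumerate}
If they hold, and $m>0$ is even with $p^m\equiv1\pmod N$, then every form $\sum a(n)q^n$ in $M_k^!(\rho)$ satisfies, for some $C$, the internal congruences
\begin{equation}\label{eq:internal}
a(p^{e\alpha+m}n)\equiv a(p^{e\alpha}n)\pmod{p^{\alpha-C}}.
\end{equation}
\end{theorem}

The inductions of Watson, Atkin and Paule--Radu estimate $U$ on a whole module over the functions living at $[0]$, so they establish (iii). When $\cW(k,\rho)\neq0$, no induction of this kind can reach the rate \eqref{eq:family} for any form of type $\rho$. Condition (i) is decided by a dimension formula, whatever the genus and cusp count of the curve involved.

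\begin{theorem}\label{th:finite}
As $N$ and the admissible pair $(k,p)$ vary, the types satisfying the conditions of Theorem~\ref{th:main} lie in a finite, effectively computable set of representations of $\tG$. If $k\le2$, then $p\le e(14-k)+1$. In weight $-\frac12$, such a type exists if and only if $p\le29$.
\end{theorem}

The necessity of (i) comes from the following formula. Overconvergent forms are recalled in Section~\ref{sec:local}.

\begin{theorem}\label{th:mass}
Let $(k,p)$ be admissible. Let $\lambda$ run with multiplicity over the eigenvalues of $U^e$ on the overconvergent cusp forms of weight $k$ and type $\rho$, where for $e=1$ the types $\rho$ and $\rho'$ are taken together. Then
\begin{equation}\label{eq:mass}
\sum_{\nu_p(\lambda)<1}\big(1-\nu_p(\lambda)\big)=\dim\cW(k,\rho).
\end{equation}
For $k\in\Z$ and $p\nmid M$, the same sum at tame level $\Gamma_0(M)$ equals $\dim S_w(\Gamma_0(M))$.
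\end{theorem}

If all forms of weight $w$ are ordinary, Hida theory gives $\dim\cW(k,\rho)$ eigenvalues of slope zero. The point of \eqref{eq:mass} is that non-ordinary forms contribute in full as well, through slopes strictly between $0$ and $1$. Some condition on $k$ is needed. For $p=59$ and $k=w=16$, the cusp form of level one is non-ordinary, and the two sides are $0$ and $1$.

Here are two illustrations. Let $\Theta_L=\sum_{v\in L}q^{(v,v)/2}$, and define
\[
\sum_{n\ge0}\mathfrak e(n)q^n:=\frac{\Theta_{E_6}}{(q;q)_\infty^7},\qquad
\sum_{n\ge0}\mathfrak g(n)q^n:=\frac1{(q;q)_\infty}\prod_{n\not\equiv0,\pm3\ (\mathrm{mod}\ 7)}\frac1{1-q^n}.
\]

\begin{theorem}\label{th:examples}
There is a constant $C$ such that for any $\alpha\ge1$,
\begin{align}
\mathfrak e(n)&\equiv0\pmod{5^\alpha}&&\text{if }24n\equiv7\pmod{5^\alpha},\label{eq:E6}\\
\mathfrak g(n)&\equiv0\pmod{11^{\alpha-C}}&&\text{if }168n\equiv11\pmod{11^{2\alpha}}.\label{eq:AG}
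\end{align}
\end{theorem}

The proof of \eqref{eq:E6} also gives \eqref{eq:AS}, which is the same statement for the lattice $A_1$.

The link between partition congruences and slopes is explained by Calegari \cite{Cal}; see also \cite{FKO}. The closest earlier work is that of W.~Wang \cite{Wan}, for eta-quotient multipliers. He shows that $\nu_p(U^\alpha f)$, when finite for all $\alpha$, is linear up to an eventually periodic error. He also bounds its growth from below in terms of two spaces of cusp forms of small weight. The implication (i)$\Rightarrow$(ii) and Lemma~\ref{le:lattice} adapt this known principle to types. Our contribution is the converse, the formula \eqref{eq:mass}, and the finiteness over all levels.

On the side of slopes, Bergdall and Pollack \cite{BP1} deduce from a non-ordinary form of low weight that \emph{some} weight has a non-integral slope. Their ghost conjecture \cite{BP2}, proved in \cite{LTXZ} under genericity hypotheses, concerns residual representations that are reducible at $p$. Sums like \eqref{eq:mass}, with the cutoff $1$ replaced by a large number, are estimated asymptotically in \cite{Wan}.

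Our results have limits. They say nothing about $p=2,3$, about inadmissible pairs, or about moduli growing more slowly than in \eqref{eq:family}. They also do not exclude an isolated form that carries a family although (iii) fails.

\subsection{Outline of the proofs}

Write $k=w+s(p-1)$, so that admissibility makes $s$ a $p$-adic unit. In Section~\ref{sec:local} we express the matrix of $U$ by residues at the supersingular points. This gives the inequality $\le$ in \eqref{eq:mass}.

In Section~\ref{sec:AL} we prove equality at one value of $s$, which corresponds to weight $2$ or $\frac32$ with a character modulo $p$. The idea of using Atkin--Lehner symmetry to show that a bound on a Newton polygon is attained is taken from Liu, Wan and Xiao \cite{LWX}.

In Section~\ref{sec:mass} we move to all other units $s$. In integral weight, the key is that the first row of the matrix that is divisible by $p$ is proportional to $s$ modulo $p^2$. Changing $s$ then essentially rescales the spectral variable. Half-integral weight follows by interpolating the Shimura lift, in the spirit of Ramsey \cite{Ram}.

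Section~\ref{sec:families} proves Theorem~\ref{th:main}, and Section~\ref{sec:types} proves Theorems~\ref{th:finite} and \ref{th:examples}.

\section{Supersingular points}\label{sec:local}

We use the theory of $p$-adic modular forms in \cite{Kat} and the Fredholm theory in \cite{Ser,Col}. Fix a reduced weight $w$; the value $w=3$ is allowed in this section. Let $\cO$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. Let $K$ be a finite extension of $\cO[1/p]$ containing $\sqrt p$. We enlarge $K$, and extend scalars to its ring of integers $\cO_K$, without comment.

\subsection{Expansions}

Let $X$ be the smooth model of $\mathrm X(N)$ over $\cO$, let $D$ be its divisor of cusps, and put $Y=X\setminus D$. Write $\epsilon_\infty=\deg D$ and $\delta=N\epsilon_\infty/12$. The integral cusp forms of weight $k\in\frac12\Z$ form the module
\[
S_k:=\eta^{2k}H^0\big(X,\cO_X((kN/12-1)D)\big).
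\]
The canonical degree of $X$ is $2\delta-\epsilon_\infty$. Hence for $k>2$ the corresponding $H^1$ vanishes, and
\begin{equation}\label{eq:dk}
d_k:=\operatorname{rank}S_k=(k-1)\delta-\epsilon_\infty/2 .
\end{equation}

Let $E=E_{p-1}\equiv1\pmod p$ and $u=E/\eta^{2p-2}$. Then $u$ is a local parameter at each supersingular point $P$ of $Y$. Let $\cV$ be the $p$-adic completion of $\cO(Y)[1/u]$. Powers of a series congruent to $1$ modulo $p$ are defined by the binomial series, and $\tG$ acts trivially on all powers of $E$.

Let $\iota=0$ if $e=1$, and $\iota\in\{0,\frac12\}$ if $e=2$. Each $f\in\eta^{2w}u^{-\iota}\cV$ has an expansion at $P$,
\[
f=\eta^{2w}\sum_{i\in\iota+\Z}c_{i,P}(f)\,u^{-i}.
\]
Put $S^{(i)}=E^{-i}S_{w+i(p-1)}$, and let $\cC_\iota$ be the $p$-adic completion of $\bigcup_{i\in\iota+\Z_{\ge0}}S^{(i)}$. It consists of those $f$ that vanish at all cusps. By the vanishing of $H^1$, for each $i\ge1$ and each $P$ there is $g_{i,P}\in S^{(i)}$ whose only nonzero coefficient of index at least $1$ is $c_{i,P}=1$. Every $f\in\cC_\iota$ is then uniquely
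\begin{equation}\label{eq:basis}
f=f_0+\sum_{i\ge1}\sum_Pc_{i,P}(f)\,g_{i,P},\qquad f_0\in S^{(\iota)}.
\end{equation}

An element $f\in\cC_\iota\otimes K$ is \emph{overconvergent} if $\nu_p(c_{i,P}(f))\ge\epsilon i-C$ for some $\epsilon>0$ and $C$. For $k=w+s(p-1)$ with $s\in\iota+\Z$, the overconvergent cusp forms of weight $k$ are the products $E^sf$. They include the classical forms on $\Gamma(N)\cap\Gamma_0(p^r)$ that vanish at the cusps above $\infty$.

Let $\cB_\iota$ be the Banach space defined by $\nu_p(c_{i,P}(f))-i/2\to\infty$. A \emph{profile} is a function $\pi:\frac1e\Z\to\frac12\Z$ that vanishes for $i\le1$, is nondecreasing on each class modulo $\Z$, and equals $i/2+O(1)$ for $i\ge0$. It defines the open, bounded, $\tG$-stable lattices
\[
\Lambda_\iota(\pi):=\{f\in\cB_\iota\text{ integral}:\ \nu_p(c_{i,P}(f))\ge\pi(i)\text{ for all }i,P\}.
\]

\subsection{The matrix of $U$}

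For $|s|_p\le1$, define $U_sf:=E^{-s}U(E^sf)$. Put
\[
x=\frac{\eta(\tau)^2}{\eta(p\tau)^2},\qquad y=\frac px,\qquad u_1=u(p\tau),\qquad \mu=\frac ux,\qquad \mu_1=\frac{u_1}{x^p}.
\]
Then $\mu\equiv\mu_1\equiv1\pmod p$ and $\mu/\mu_1=E(\tau)/E(p\tau)$. For $h\in\cV$ and $k\in\frac12\Z$ we have
\[
U(E^s\eta^{2k}h)=E^{s-k}\eta^{2kp}\,U\big(x^{k(p+1)}\mu^s\mu_1^{k-s}h\big).
\]
Here $\mu$, $\mu_1$ and $x^{(p+1)/2}$ are modular functions for $\Gamma_0(p)$. On $\cV$, the operator $U$ intertwines the action of $\SL_2(\Z/N\Z)$ with its conjugate by $\operatorname{diag}(p,1)$. It follows that $U_s$ preserves $\cC_0$ if $e=1$, and maps $\cC_0$ and $\cC_{1/2}$ into each other if $e=2$. It takes type $\rho$ to type $\rho'$, and $U_s^m$ commutes with $\tG$ for $m$ as in Theorem~\ref{th:main}.

For $j\ge1$ and $j\equiv i+w\pmod{\Z}$, put
\[
n(j,i):=w-1-i+p(j-1),\qquad b(j,i):=\max\Big\{0,\Big\lceil\frac{n(j,i)}{p+1}\Big\rceil\Big\}.
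\]
Let $b^*=b$ if $b\le4$, and $b^*=(3b+1)/4$ otherwise.

\begin{lemma}\label{le:local}
There are a permutation $\sigma$ of the supersingular points, a root of unity $\zeta$, and restricted power series $\kappa^P_{j,i}\in\cO\langle s\rangle$, such that
\[
c_{j,\sigma P}(U_sf)=\sum_i\kappa^P_{j,i}(s)\,c_{i,P}(f)\qquad(j\ge1,\ f\in\eta^{2w}u^{-\iota}\cV),
\]
and the following hold.
\begin{enumerate}
\item[(a)] The coefficients of $\kappa^P_{j,i}$ have valuation at least $b^*(j,i)$. Its values on $\Z_p$ have valuation at least $b(j,i)$.
\item[(b)] If $e=1$, $w\ge4$ and $i\le1$, then $\kappa^P_{1,i}\in ps\,\cO+p^2\cO\langle s\rangle$.
\item[(c)] If $n(j,i)=(p+1)l$ with $l\in\{0,1,2\}$, then
\[
\kappa^P_{j,i}\equiv-\zeta^{l+1}\binom{j-1-s}{l}p^l\pmod{p^{l+1}}.
\]
\item[(d)] If $e=1$, there is an automorphism $\Phi$ of $\cC_0$ that preserves each $S^{(i)}$, commutes with $U_s$, and satisfies $c_{i,\sigma^2P}(\Phi f)=c_{i,P}(f)$.
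\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_0$ be the model over $\cO$ of the affine curve for $\Gamma(N)\cap\Gamma_0(p)$. By \cite{DR} it is regular, and its special fibre consists of two copies of that of $Y$, crossing transversally at the supersingular points. Choose $\gamma\in\Gamma(N)$ with $\gamma\equiv\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\pmod p$, and put $W=\gamma\operatorname{diag}(p,1)$. Then $W$ acts on $Y_0$ and interchanges the two components. Also $h(W\tau)=h(p\tau)$ for functions $h$ on $Y$. Let $\sigma$ be the permutation induced by $W$ on the crossing points.

The transformation law of $\eta^{24}$ gives $W^*x=\zeta y$ with $\zeta^{12}=1$. Since $x$ is a modular unit whose $q$-expansion is a unit, $y$ cuts out the component through $\infty$ and $x$ cuts out the other. So the completed local ring at a crossing point is
\[
R=\cO[[x,y]]/(xy-p).
\]
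The congruences for $\mu$ and $\mu_1$ give $u=x+y\xi$ and $u_1=x^p+y\beta$, with $\xi,\beta$ regular on $Y_0$.

The matrix $W^2/p$ lies in $\Gamma_0(p)$ and fixes $x$. It also fixes $\mu$, and hence $u$. Thus $W^*$ interchanges $u$ and $u_1$. Applying $W^*$ to the two expressions above yields
\[
u_1\equiv\zeta y,\qquad u\equiv\zeta^py^p\pmod x.
\]
Therefore $\beta\equiv\zeta$ and $\xi\equiv0$ modulo the maximal ideal of $R$. Moreover, (d) holds with $\Phi(\eta^{2w}h)=\eta^{2w}\,h\circ W^{-2}$.

The operator $pU$ is the trace for the Frobenius lift $h\mapsto h(p\tau)$ of $\cV$, and residues are compatible with traces. For $f=\eta^{2w}h$ this gives
\[
c_{j,\sigma P}(U_sf)=\frac1p\operatorname{Res}_P\big(x^w(\mu/\mu_1)^s\,h\,u_1^{j-1}\,du_1\big).
\]
The derivation $x\,d/dx$ maps $R$ into its maximal ideal. We have $x\,du_1/dx=y\varepsilon$, where
\[
\varepsilon=x^{p+1}-\beta+x\,d\beta/dx
\]
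is congruent to $-\zeta$ modulo that ideal. Let $\CT$ denote the constant term in $x$. Substituting $h=u^{-i}$ and writing $n=n(j,i)$, we obtain
\begin{align}
\kappa^P_{j,i}&=\CT\big(x^n\mu^{s-i}\mu_1^{j-1-s}\varepsilon\big)\notag\\
&=\sum_{l_1,l_2\ge0}\binom{s-i}{l_1}\binom{j-1-s}{l_2}p^{l_1+l_2}\CT\big(x^{n-2l_1-(p+1)l_2}\xi^{l_1}\beta^{l_2}\varepsilon\big).\label{eq:kappa}
\end{align}

For $g\in R$ we have $\nu_p(\CT(x^ag))\ge\max\{0,a\}$. Apart from its binomial coefficients, a term of \eqref{eq:kappa} therefore has valuation at least
\[
L=l_1+l_2+\max\{0,\,n-2l_1-(p+1)l_2\}\ge\max\{l_1+l_2,\,b(j,i)\}.
\]
The binomial coefficients are integral on $\Z_p$. As polynomials, their product has denominator dividing $L!$ in $\Z_p$, and $\nu_p(L!)\le\lfloor(L-1)/4\rfloor$ for $L\ge1$. This proves (a).

In (b) we have $n\ge2$. Since $\xi$ lies in the maximal ideal, only $(l_1,l_2)=(0,1)$ contributes modulo $p^2$, and its binomial coefficient is $-s$. In (c), only $(l_1,l_2)=(0,l)$ contributes modulo $p^{l+1}$.
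\end{proof}

The function $b(j,i)$ is nonincreasing in $i$. Since
\[
\frac{n(j,i)}{p+1}=j-1-\frac{i+j-w}{p+1},
\]
we have
\begin{equation}\label{eq:b}
\begin{aligned}
b(j,i)&\ge\big\lceil j-1-\tfrac16\max\{0,\,i+j-w\}\big\rceil,\\
b(j,i)&\ge j\qquad\text{if }j\in\Z\text{ and }i+j<w.
\end{aligned}
\end{equation}
In particular, $b^*(j,i)+(i-j)/2\ge(j+3i-6)/8$ for $i\ge0$. So $U_s$ is a compact operator on the spaces $\cB_\iota$, over the base $K\langle s\rangle$.

For $s\in\Z_p$, part (a) also shows that $U_s$ improves a rate of overconvergence $\epsilon\le1/(p+1)$ to $p\epsilon$. Hence every overconvergent form has an iterate in one of the spaces $\cB_\iota$.

\subsection{Stable lattices}

\begin{lemma}\label{le:table}
Let $e=1$, $w\ge4$ and $\pi(i)=\max\{0,(i-1)/2\}$. For $j\ge1$ and $i\ge0$,
\[
v(j,i):=b^*(j,i)+\pi(i)-\pi(j)\ge1.
\]
The inequality is strict unless $(j,i)\in\{(1,0),(1,1)\}$, or $w=4$ and $(j,i)\in\{(1,3),(2,2),(3,1)\}$.
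\end{lemma}

\begin{proof}
We have $v(j,0)\ge v(j,1)$ and $v(3,0)\ge2$, so assume $i\ge1$. If $j+3i>10$, then \eqref{eq:b} and $b^*\ge3b/4$ give $v\ge(j+3i-2)/8>1$.

Otherwise $i+j\le8$, so $b\ge j-1$. This gives $v\ge\frac32$ for $(6,1)$ and $(7,1)$. The remaining pairs have $j\le5$, so $v\ge(i+j)/2-1$, which settles $i+j\ge5$ and $i+j=4=w$. Finally, if $i+j\le4$ and $i+j<w$, then $b\ge j$ and $v\ge(i+j)/2$.
\end{proof}

\begin{lemma}\label{le:lattice}
Let $s\in\Z_p$, with $s\equiv1\pmod p$ if $w=3$. Then there is a profile $\pi$ such that
\[
U_s^e\Lambda_0(\pi)\subset S^{(0)}+p\Lambda_0(\pi).
\]
\end{lemma}

\begin{proof}
For $e=1$, by \eqref{eq:basis} we need $\nu_p(\kappa^P_{j,i}(s))+\pi(i)\ge\pi(j)+1$ for all $j\ge1$. If $w\ge4$, this is Lemma~\ref{le:table}.

If $w=3$, take the same profile except that $\pi(2)=1$. For $j=1$, either $b\ge1$ or $\pi(i)\ge1$. For $j=2$, we have $b(2,0)\ge2$, and $\nu_p(\kappa^P_{2,1}(s))\ge2$ by Lemma~\ref{le:local}(c). Also $b(2,i)\ge1$ for $2\le i\le6$, and $\pi(i)\ge2$ for larger $i$. For $j\ge3$ and $i\ge1$, \eqref{eq:b} gives $b+\pi(i)-\pi(j)\ge(i+j)/3-\frac12$. This suffices except at $(3,1)$, where $b=2$.

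For $e=2$, take $\pi(i)=\max\{0,(i-2)/2\}$ on integers, and $\pi(i)=(2i+1)/4$ on half-integers $i\ge\frac32$. We use \eqref{eq:b} with $w\ge\frac52$.

For an integer $i\ge2$ and a half-integer $j\ge\frac32$,
\[
b(j,i)+\pi(i)-\pi(j)\ge\tfrac13\big(i+j-\tfrac{11}2\big).
\]
The right side is negative only at $(j,i)=(\frac32,2),(\frac32,3),(\frac52,2)$. There $b\ge1,1,2$ respectively, so the left side is always nonnegative. Hence $U_s\Lambda_0\subset\Lambda_{1/2}$.

For a half-integer $i\ge\frac12$ and an integer $j\ge2$, the bound $\pi(i)\ge(2i-1)/4$ gives
\[
b(j,i)+\pi(i)-\pi(j)\ge\tfrac13\big(i+j+\tfrac12\big)\ge1.
\]
For $j=1$, either $b\ge1$ or $\pi(i)\ge1$. Hence $U_s\Lambda_{1/2}\subset S^{(0)}+p\Lambda_0$.
\end{proof}

Call $\sum_{\nu_p(\lambda)<1}(1-\nu_p(\lambda))$ the \emph{mass} of a compact operator $T$ with eigenvalues $\lambda$. By the theory of Newton polygons, it equals $\log_p\|\det(1-zT/p)\|$, where $\|\cdot\|$ is the Gauss norm in $z$.

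\begin{corollary}\label{co:upper}
Let $s$ be as in Lemma~\ref{le:lattice}. Let $\mathbf e$ be an idempotent on $\cB_0$ that comes from the group algebra of $\tG$ and commutes with $U_s^e$. Then the mass of $U_s^e$ on $\mathbf e\cB_0$ is at most $r=\dim\mathbf e(S_w\otimes K)$. If $r=0$, then $U_s^e/p$ preserves the lattice $\mathbf e\Lambda_0(\pi)$.
\end{corollary}

\begin{proof}
We have $U_s^e\mathbf e\Lambda_0\subset\mathbf eS^{(0)}+p\,\mathbf e\Lambda_0$. Take an orthonormal basis of $\mathbf e\Lambda_0$ whose first $r$ members span $\mathbf e(S_w\otimes K)$. All other rows of the matrix of $U_s^e$ are divisible by $p$.
\end{proof}

We write
\[
P_w(s,z):=\det(1-zU_s^e/p\mid\cB_0)\in K\langle s,z\rangle,\qquad \mass_w(s):=\log_p\|P_w(s,\cdot)\|.
\]

\section{Atkin--Lehner symmetry}\label{sec:AL}

From now on $w\ne3$. Let $k_0=2$ if $e=1$, and $k_0=\frac32$ if $e=2$. Then $s_0=(k_0-w)/(p-1)$ lies in $\Z_p^\times$.

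\begin{theorem}\label{th:AL}
We have $\mass_w(s_0)=d_w$.
\end{theorem}

\begin{proof}
For a character $\chi$ modulo $p$, let $\Sigma(\chi)$ be the space of cusp forms $\eta^{2k_0}h$ in which $h$ has character $\chi$ on $\Gamma(N)\cap\Gamma_0(p)$. The curve of this group has degree $p+1$ over $X$ and has $2\epsilon_\infty$ cusps. By Riemann--Roch,
\begin{equation}\label{eq:RR}
\dim\Sigma(\chi)=(k_0-1)(p+1)\delta-\epsilon_\infty+h^1(\chi),
\end{equation}
where $h^1(\chi)\ge0$ is the dimension of the corresponding $H^1$.

Put $\chi_1=\chi\cdot\left(\frac{\cdot}{p}\right)^{2k_0}$. For $g\in\Sigma(\chi)$, let $g_0=p^{-k_0/2}g(\tau/p)$. This form has the same volume-normalized Petersson norm as $g$. The lower triangular subgroup of $\Gamma(N)/\Gamma(Np)=\SL_2(\mathbb F_p)$ acts on $g_0/\eta^{2k_0}$ through $\chi_1$. Let $g_a$ be obtained from $g_0$ by applying $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ to this function. Then
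\[
Ug=p^{k_0/2-1}\sum_{a\in\mathbb F_p}g_a\in\Sigma(\chi_1).
\]
For $a\neq0$, the identity
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\1/a&1\end{pmatrix}\begin{pmatrix}0&a\\-1/a&0\end{pmatrix}\begin{pmatrix}1&0\\1/a&1\end{pmatrix}
\]
shows that $\langle g_a,g_0\rangle$ is a constant times $\chi_1(a)^{\pm1}$, with a fixed sign. So the cross terms cancel when $\chi_1\ne1$, and
\begin{equation}\label{eq:unitary}
\langle Ug,Ug\rangle=p^{k_0-1}\langle g,g\rangle\qquad(\chi_1\ne1).
\end{equation}
If $\chi_1=1$, then $\sum_a g_a$ is the trace to level $N$ with one term omitted. In this case
\begin{equation}\label{eq:trace}
U=p^{k_0/2-1}\big((p+1)\Pi_N-1\big)J,
\end{equation}
where $J:\Sigma(\chi)\to\Sigma(1)$ is the Atkin--Lehner isometry given by the omitted term, and $\Pi_N$ is the orthogonal projection onto the forms of level $N$.

Now take $\chi=\omega^{w-k_0}$, with $\omega$ the Teichm\"uller character. The Eisenstein series $G$ of weight one, character $\omega^{-1}$ and constant term $1$ is congruent to $1$ modulo $p$. So $G/E^{1/(p-1)}=(G^{p-1}/E)^{1/(p-1)}$ is an overconvergent unit. For $g\in\Sigma(\chi)$, the form $gG^{w-k_0}$ has weight $w$ and trivial character at $p$. Hence $E^{-s_0}\Sigma(\chi)$ consists of overconvergent elements of $\cC_0\otimes K$. Writing $n=\dim\Sigma(\chi)$ and $\Delta=\det(U^e\mid\Sigma(\chi))$, we get
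\begin{equation}\label{eq:lower}
\mass_w(s_0)\ge n-\nu_p(\Delta).
\end{equation}

Suppose first that $w$ is not the largest reduced weight. Then $\chi$ and $\chi_1$ are nontrivial, and \eqref{eq:unitary} gives $\Delta\overline\Delta=p^n$. The number $\overline\Delta$ is the determinant of $U^e$ on $\Sigma(\overline\chi)$, and hence on $\Sigma(\overline\chi_1)$. We have $\overline\chi_1=\omega^{w'-k_0}$ for the reduced weight
\[
w'=p+3-w\quad(e=1),\qquad w'=\tfrac{p+5}2-w\quad(e=2).
\]
Let $s_0'=(k_0-w')/(p-1)$. If $w'=3$, then $s_0'\equiv1\pmod p$, so Corollary~\ref{co:upper} applies to both weights. With \eqref{eq:lower} for both weights, \eqref{eq:dk} and \eqref{eq:RR}, it gives
\[
n\le\mass_w(s_0)+\mass_{w'}(s_0')\le d_w+d_{w'}=(k_0-1)(p+1)\delta-\epsilon_\infty\le n .
\]
Thus $\mass_w(s_0)=d_w$.

If $w$ is the largest reduced weight, then $\chi_1=1$ and $w-1=(k_0-1)p$. Let $n_1$ be the rank of $\Pi_N$. By \eqref{eq:unitary} and \eqref{eq:trace}, $|\Delta|=p^{n_1}$. As $\chi$ is real, $\Delta=\pm p^{n_1}$. The $H^1$ at level $N$ is a direct summand of the one at level $\Gamma(N)\cap\Gamma_0(p)$. So Riemann--Roch on the two curves gives
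\[
n-n_1\ge(k_0-1)p\delta-\epsilon_\infty/2=d_w .
\]
Now \eqref{eq:lower} and Corollary~\ref{co:upper} finish the proof.
\end{proof}

\section{The mass formula}\label{sec:mass}

A bar now denotes reduction modulo the maximal ideal of $\cO_K$.

\subsection{Integral weight}

\begin{theorem}\label{th:shape}
Let $e=1$. Then $p^{d_w}P_w(s,z)$ has integral coefficients, and its reduction has the form
\[
s^az^{a+d_w}\,\Omega(s,z),
\]
where $a\ge0$, and $\Omega$ is a polynomial with $\Omega(s,0)$ a nonzero constant. In particular, $\mass_w(s)=d_w$ whenever $|s|_p=1$.
\end{theorem}

\begin{proof}
Take the profile of Lemma~\ref{le:table}. Use a basis of $S^{(0)}$ as block $0$, and the elements $p^{\pi(i)}g_{i,P}$ as block $i$. The $(j,i)$ block of $U_s$ has valuation at least $v(j,i)$ for $j\ge1$, and at least $\pi(i)$ for $j=0$.

Multiply the $d_w$ rows of block $0$ in $1-zU_s/p$ by $p$. The resulting matrix is integral and has determinant $p^{d_w}P_w$. By Theorem~\ref{th:AL}, the reduction of this determinant is not zero.

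Put $Q=\overline{S^{(1)}}/\overline{S^{(0)}}$, with projection $\operatorname{pr}$ and coordinates $c_{1,P}$. The operator $U_s$ induces a map $A:\overline{S^{(1)}}\to\overline{S^{(0)}}$ that does not depend on $s$. By Lemma~\ref{le:local}(b), the map $f\mapsto(c_{1,P}(U_sf)/p)_P$ reduces to $sB$, where $B:\overline{S^{(1)}}\to Q$ does not depend on $s$ either. For an endomorphism $Z$ of $Q$, define
\[
M(t,Z):=(A,\ Z\operatorname{pr}-tB):\ \overline{S^{(1)}}\longrightarrow\overline{S^{(0)}}\oplus Q.
\]

If $w\ge5$, then by Lemma~\ref{le:table} the rows of the blocks $j\ge2$ reduce to rows of the identity. The reduced determinant is therefore $\pm z^{d_w}\det M(sz,1)$. This is $z^{d_w}$ times a nonzero polynomial in $sz$, as required.

If $w=4$, the blocks $(2,2)$, $(1,3)$ and $(3,1)$ of $U_s/p$ also survive. Block $2$ splits off and contributes a polynomial equal to $1$ at $z=0$. By Lemma~\ref{le:local}(c) and (d), the product of the reduced blocks $(1,3)$ and $(3,1)$ is $c(s)\Phi$, where $c(s)=\zeta^4\binom{2-s}2$. After eliminating block $3$, the remaining factor is
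\[
\pm z^{d_w}\det M\big(sz,\,1-c(s)z^2\Phi\big).
\]

The maps $A$, $B$ and $\operatorname{pr}$ commute with $\Phi$. So this determinant is a product over the generalized eigenspaces of $\Phi$. On the one with eigenvalue $\theta$, replacing $\Phi$ by $\theta$ does not change the determinant. Indeed, the two maps differ by the nilpotent operator $\Phi-\theta$ composed with a $\Phi$-equivariant map. If either is invertible over $\overline{\mathbb F}_p(s,z)$, their quotient is therefore unipotent.

We obtain $\prod_\theta H_\theta(sz,1-\theta c(s)z^2)$, where each $H_\theta(t,Z)$ is a nonzero homogeneous polynomial over $\overline{\mathbb F}_p$. Removing the highest power of $t$ from each $H_\theta$ gives the claimed form.
\end{proof}

\subsection{Half-integral weight}

We use the following consequence of the Shimura correspondence \cite{Shi,Niw}. Let $k\ge\frac72$ be a half-integer and $4p\mid M$. Then every eigenvalue of $U_{p^2}$ on $S_k(\Gamma_0(M),\psi)$ is an eigenvalue of $U_p$ on $S_{2k-1}(\Gamma_0(M/2),\psi^2)$. Indeed, the lifts attached to the squarefree integers intertwine the two operators, and a nonzero cusp form has a nonzero lift.

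\begin{theorem}\label{th:half}
Let $e=2$. Then $\mass_w(s)=d_w$ for every $s\in\Z_p^\times$.
\end{theorem}

\begin{proof}
We have $4\le2w-1\le p+1$. Let $P^*(s,z)$ be the series $P_{2w-1}(2s,z)$ at level $N^2$. We claim that for all large integers $s$, every zero of $P_w(s,\cdot)$ in $|z|_p<1$ is a zero of $P^*(s,\cdot)$.

Let $k=w+s(p-1)$. Consider the $f\in\cB_0$ for which $E^sf$ is a classical cusp form of weight $k$ on $\Gamma(N)\cap\Gamma_0(p)$. They form a finite-dimensional $U_s^2$-stable subspace containing $S^{(s)}$. The estimates of Section~\ref{sec:local} are uniform in $s$, so the norm of $U_s^2$ on the quotient tends to $0$ as $s\to\infty$. Hence, for large $s$, every eigenform of slope less than $1$ is classical.

After the substitution $\tau\mapsto N\tau$, such a form is a cusp form on $\Gamma_1(N^2)\cap\Gamma_0(p)$ in Shimura's sense. Its eigenvalue therefore occurs on the same group in weight $2k-1=(2w-1)+2s(p-1)$. This proves the claim.

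Now work over the principal ideal domain $\mathcal A=K\langle s,s^{-1}\rangle$. By Theorem~\ref{th:shape} and Hensel's lemma, $P^*$ has a monic factor in $\mathcal A[z]$ that reduces to a power of $z$ and accounts for all its zeros in $|z|_p<1$, for every $s$ with $|s|_p=1$. Let $D_1,\dots,D_r$ be the monic irreducible factors of this polynomial. They too reduce to powers of $z$. Since $P^*(s,0)=1$, each $D_i(s,0)$ is a unit of $\mathcal A$. So $|D_i(s,0)|_p$ is constant on $|s|_p=1$.

In $\mathcal A\langle z\rangle$, write
\[
P_w=R\prod_iD_i^{m_i},
\]
where no $D_i$ divides $R$. The remainder of $R$ on division by $D_i$ has a nonzero resultant with $D_i$, and a nonzero element of $\mathcal A$ has finitely many zeros. By the claim, $R(s,\cdot)$ thus has no zero in $|z|_p<1$ for all but finitely many positive integers $s$ prime to $p$. For these $s$,
\[
\|P_w(s,\cdot)\|=\|R(s,\cdot)\|=|R(s,0)|_p=\prod_i|D_i(s,0)|_p^{-m_i}.
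\]
The right side does not depend on $s$. By continuity, $\mass_w$ is constant on $\Z_p^\times$. Theorem~\ref{th:AL} gives its value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mass}]
Put $s=(k-w)/(p-1)\in\Z_p^\times$. Decompose $\cB_0$ into isotypic parts, grouping $\rho$ with $\rho'$ if $e=1$. By Corollary~\ref{co:upper}, the mass of each summand is at most the dimension of the corresponding part of $S_w\otimes K$. By Theorems~\ref{th:shape} and \ref{th:half}, the masses add up to $d_w$. So equality holds for every summand.

This proves \eqref{eq:mass} for $s\in\Z$. If $s\notin\Z$, note that $U_s$ maps the $\rho$-part of $\cB_{1/2}$ and the $\rho'$-part of $\cB_0$ into each other. Hence $U_s^2$ has the same nonzero eigenvalues on both.

For the last assertion, choose $N$ divisible by $M$. Apply the same argument to the projection onto the $\Gamma_0(M)$-invariants and its complement.
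\end{proof}

\section{Congruence families}\label{sec:families}

In this section we prove Theorem~\ref{th:main}. Put $s=(k-w)/(p-1)$.

\subsection{Existence}

Assume (i), and let $f\in M_k^!(\rho)$ have no constant terms. Then $U^{m\alpha}f$ vanishes at all cusps above $\infty$ for large $\alpha$, so it is an overconvergent cusp form. A further iterate lies in $E^s\mathbf e\cB_0$, where $\mathbf e$ is the projection onto the types that define $\cW(k,\rho)$. Corollary~\ref{co:upper} with $r=0$ now gives \eqref{eq:family}. This proves (ii).

For any $f\in M_k^!(\rho)$, the form $U^mf-f$ lies in $M_k^!(\rho)$ and has no constant terms. This gives \eqref{eq:internal}.

Let $t=x^{-12}=\eta(p\tau)^{24}/\eta(\tau)^{24}$. On $\mathrm X_0(p)$, its only zero is at $\infty$ and its only pole is at $[0]$. The space $M_k^!(\rho)$ is not zero, for instance by Lemma~\ref{le:finite} below and division by a power of $\eta^{24}$. Multiplying a nonzero element by a high power of $t$ shows that (ii) implies (iii).

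\subsection{Nonexistence}

Assume (iii). Let $\Pi$ be the spectral projection of $U^e$ onto the slopes less than $1$, on the overconvergent cusp forms of weight $k$. It is continuous for each rate of overconvergence. It is also a spectral projection of $U^m$, so it commutes with $\tG$. By Theorem~\ref{th:mass}, it suffices to show that $\Pi$ vanishes on type $\rho$. For $e=1$ it then also vanishes on type $\rho'$, because $U$ is invertible on the image of $\Pi$.

If an overconvergent cusp form $g$ carries a family, then $\Pi g=0$. Indeed, $U^e$ has spectral radius at most $|p|_p$ on the kernel of $\Pi$. On the finite-dimensional image of $\Pi$, every nonzero orbit decays at a strictly slower exponential rate in the $q$-expansion norm.

Let $\cF$ be the ring of overconvergent modular functions of level one that are holomorphic at the cusp. Let $\cS$ be the $\cF$-module of vectors $F$ of overconvergent cusp forms of weight $k$ with $F|\gamma=\rho(\gamma)F$. Put
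\[
\cN:=\{F\in\cS:\ \Pi(hF)=0\text{ for all }h\in\cF\}.
\]
We show that $\cN=\cS$ in three steps.

Write $\mathsf U=U^m$, and let $\mathsf V$ be the substitution $q\mapsto q^{p^m}$. Both preserve $\cF$ and $\cS$. Since $h\,\mathsf UF=\mathsf U(\mathsf Vh\cdot F)$, the module $\cN$ is stable under $\mathsf U$.

\emph{Step 1: $\cN\ne0$.} Multiplying by a power of $t$, we may assume that the form $f$ in (iii) vanishes at the cusps above $\infty$. The domains of overconvergence are the Weierstrass domains $|t|_p\le p^{12\epsilon}$ of the affine curve $\mathrm X_0(p)\setminus\{[0]\}$. So the functions $h$ in (iii) are dense among the analytic functions on each of them. Hence $\Pi(hf)=0$ for all $h\in\cF$. The same holds for the translates of $f$ under $\tG$, and their span contains the components of a nonzero $F\in\cS$.

\emph{Step 2: $\cN$ has full rank.} Let $\mathbb L=K((q^{1/N}))$ and $d=\dim\rho$. Choose $t_0=q+O(q^2)$ in $\cF$. Since $p\nmid N$, the powers $t_0^i$ with $0\le i<p^m$ form a basis of $\mathbb L$ over $\mathsf V\mathbb L$. The trace of this extension is $p^m\mathsf V\mathsf U$. With the dual basis $t_i^*$, we have
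\[
F=p^m\sum_it_i^*\,\mathsf V\mathsf U(t_0^iF).
\]
Thus the $\mathbb L$-span of $\cN$ in $\mathbb L^d$ is contained in that of $\mathsf V\cN$. The two spans have equal dimension, so they coincide. Their reduced row echelon basis is then fixed by $\mathsf V$, and so has constant entries.

As $\rho$ is irreducible, the components of a nonzero $F\in\cN$ are linearly independent over $K$. Hence the span is all of $\mathbb L^d$. Choose $F_1,\dots,F_d\in\cN$ with determinant $\Delta\ne0$. The character $\det\rho$ has order dividing $24$, so
\[
h_0=\Delta^{24(p-1)}E^{-24kd}\in\cF.
\]
Cramer's rule gives $h_0\cS\subset\cN$.

\emph{Step 3: $\cN=\cS$.} The ideal $I=\{h\in\cF:h\cS\subset\cN\}$ is nonzero by Step 2. It is stable under $\mathsf U$, because $(\mathsf Uh)F=\mathsf U(h\,\mathsf VF)$.

Suppose that $I$ vanishes at a non-cuspidal point $z$ of the ordinary locus. Then $\mathsf U(gh)(z)=0$ for all $g\in\cF$ and $h\in I$. This value is the average of $gh$ over the preimages of $z$ under the $m$-th iterate of Frobenius. Since $g$ is arbitrary, $I$ vanishes at each preimage. The iterated preimages are the quotients of the elliptic curve $z$ by the cyclic subgroups of order $p^{m\alpha}$ that do not contain the canonical subgroup. They have infinitely many $j$-invariants, whereas $h_0$ has finitely many zeros. This is a contradiction.

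So $I$ can vanish only at the cusp, and $t^M\in I$ for some $M$. For $F\in\cS$ and large $\alpha$, we have $\mathsf V^\alpha F\in t^M\cS\subset\cN$. Therefore $F=\mathsf U^\alpha\mathsf V^\alpha F\in\cN$. This completes the proof of Theorem~\ref{th:main}.\qed

\section{Types with no cusp forms}\label{sec:types}

Let $S$ and $T$ be the standard generators of $\tG$, and let $d=\dim\rho$. Write the eigenvalues of $\rho(T)$ as $e^{2\pi i\theta_j}$ with $0<\theta_j\le1$. We call the $\theta_j$ the \emph{exponents} of $\rho$. The exponents of $\rho'$ are determined by $p\theta_j'\equiv\theta_j\pmod{\Z}$ and $N\theta_j'\in\Z$.

\subsection{Finiteness}

For a type of weight $w>2$, the dimension formula for vector-valued forms \cite[Section~7]{Bor} reads
\begin{equation}\label{eq:dim}
\frac{\dim S_w(\rho)}{d}=d+\frac{dw}{12}-\mathfrak a(A_2)-\mathfrak a(A_3)-\sum_j\theta_j .
\end{equation}
Here $A_2=e^{\pi iw/2}\rho(S)$ and $A_3=(e^{\pi iw/3}\rho(ST))^{-1}$ satisfy $A_2^2=A_3^3=1$. The number $\mathfrak a(A)$ is the sum of the $\beta\in[0,1)$ for which $e^{2\pi i\beta}$ is an eigenvalue of $A$, counted with multiplicity.

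\begin{lemma}\label{le:finite}
Over all levels, there are only finitely many pairs $(w,\rho)$ with $w\ge\frac52$, $\rho$ a type of weight $w$, and $S_w(\rho)=0$. They are effectively computable, and all have $w\le14$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:dim} is at least $d(w-14)/12$, which gives the last claim.

Write $\rho_0=\bigotimes_\ell\rho_\ell$, where $\rho_\ell$ has exact level $\ell^n$. By Wohlfahrt's theorem \cite{Woh}, $\rho_\ell(T)$ has order $\ell^n$. Conjugating by diagonal matrices shows that its set of eigenvalues is closed under raising to powers $a^2$ with $\ell\nmid a$. Hence $\dim\rho_\ell\ge\ell^n/8$.

Let $\gamma$ be $S$, $ST$, or $T^a$ with $a\neq0$. A direct count shows that the centralizer of $\gamma$ in $\SL_2(\Z/\ell^n\Z)$ has order $O_\gamma(\ell^n)$, uniformly in $\ell$. By the orthogonality of characters,
\[
\frac{|\operatorname{tr}\rho_\ell(\gamma)|}{\dim\rho_\ell}\le\min\{1,\,O_\gamma(\ell^{-n/2})\}.
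\]
So $\operatorname{tr}\rho(\gamma)/d\to0$ as the exact level of $\rho_0$ tends to infinity.

It follows that $\mathfrak a(A_2)/d\to\frac14$ and $\mathfrak a(A_3)/d\to\frac13$. By the Erd\H os--Tur\'an inequality, $\frac1d\sum\theta_j\to\frac12$. All these limits are effective and uniform in $w$. The right side of \eqref{eq:dim} is therefore $d((w-1)/12+o(1))$, which is positive beyond a computable level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
The types $\rho$ and $\rho'$ have the same levels, and each level has finitely many types. So the first claim follows from Lemma~\ref{le:finite}.

If $k\le2$, then $w-k$ is a positive multiple of $(p-1)/e$. Since $w\le14$, we get $p\le e(14-k)+1$. For $k=-\frac12$ this gives $p\le29$.

Conversely, let $k=-\frac12$. If $p=5$, then $w=\frac72$, and $\rho=\upsilon^{-1}$ qualifies because its first cusp form is $\eta^{23}$. If $7\le p\le29$, then $w=(p-2)/2$. Choose $\rho$ with $\rho'=\upsilon^{p-6}$. Then
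\[
\cW(k,\rho)=\eta^{p-6}M_2(\SL_2(\Z))=0.\qedhere
\]
\end{proof}

\subsection{Examples}

A nonzero vector-valued cusp form of weight $w$ for $\rho$ has linearly independent components. Their Wronskian has weight $d(w+d-1)$ and order at least $\sum\theta_j$ at $\infty$. By the valence formula,
\begin{equation}\label{eq:wr}
S_w(\rho)=0\qquad\text{if }w<w_{\min}(\rho):=\frac{12}d\sum_j\theta_j-d+1.
\end{equation}

For instance, $1/\varphi(-q)$ and $q^{-1/16}/\psi(\pm q^{1/2})$ span a type with exponents $1,\frac{15}{16},\frac7{16}$. Here $w_{\min}=\frac{15}2>\frac72$. So for $p=5$, every form of weight $-\frac12$ and this type satisfies \eqref{eq:internal}. Up to the constant $C$ and the period $m$, this contains \eqref{eq:CST} and its counterpart for $1/\psi(q)$ in \cite{CST}.

\begin{proof}[Proof of Theorem~\ref{th:examples}]
The three forms
\[
\eta^{-2}\sum_{n\in\Z}(-1)^nq^{(14n+a)^2/56},\qquad a=1,3,5,
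\]
span a type $\rho$ of weight $-\frac12$ and level $168$. By the triple product identity, the first is $\sum\mathfrak g(n)q^{n-11/168}$. Their leading exponents are $-\frac{11}{168},\frac{13}{168},\frac{61}{168}$, so there are no constant terms. For $p=11$, the exponents of $\rho'$ are $\frac{167}{168},\frac{47}{168},\frac{143}{168}$, and $w_{\min}(\rho')=\frac{13}2$. Hence $\cW(-\frac12,\rho)=S_{9/2}(\rho')=0$, and \eqref{eq:AG} follows from Theorem~\ref{th:main}.

Now let $p=5$ and $N=24$, so that $w=\frac72$ and $s=-1$. Let $f$ be one of
\[
\frac{\Theta_{A_1}}{\eta^2}=\sum_n c\phi_2(n)q^{n-1/12},\qquad
\frac{\Theta_{E_6}}{\eta^7}=\sum_n\mathfrak e(n)q^{n-7/24}.
\]
The theta series of the cosets of the lattice in its dual show that $f$ has a two-dimensional type $\rho$, with the following data:
\[
\begin{array}{c|cc|cc}
&\text{exponents of }\rho&w_{\min}(\rho)&\text{exponents of }\rho'&w_{\min}(\rho')\\\hline
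A_1&11/12,\ 1/6&11/2&7/12,\ 5/6&15/2\\
E_6&17/24,\ 3/8&11/2&13/24,\ 7/8&15/2
\end{array}
\]
By \eqref{eq:wr}, $S_{7/2}(\rho)=S_{11/2}(\rho')=0$.

Let $\pi$ be the profile for $e=2$ in Lemma~\ref{le:lattice}. Define $\pi^\sharp(i)=\pi(i)$ on integers, and $\pi^\sharp(i)=\pi(i-1)$ on half-integers. We claim that
\begin{equation}\label{eq:sharp}
b(j,i)+\pi^\sharp(i)\ge\pi^\sharp(j)+1\qquad(j\ge1).
\end{equation}
For integers $j$, this is the second estimate in the case $e=2$ of that lemma, with $(w,i)$ replaced by $(w-1,i-1)$. For half-integers $j\ge\frac52$, it follows from the first estimate, because the first bound in \eqref{eq:b} increases by one when $w$ and $j$ both do. For $j=\frac32$, either $i\le3$ and $b\ge1$, or $\pi^\sharp(i)\ge1$.

Let $\Lambda$ be the direct sum of the $\rho$-part of $\Lambda_0(\pi^\sharp)$ and the $\rho'$-part of $\Lambda_{1/2}(\pi^\sharp)$. At level $24$, the group $\tG$ acts through a quotient of order prime to $5$, so the isotypic projections are integral. Hence \eqref{eq:sharp} and the vanishing of the two cusp spaces give $U_s\Lambda\subset5\Lambda$.

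The only nonpositive exponent among the translates of $f$ is $-\frac1{12}$ or $-\frac7{24}$, and $U$ removes it. So $U_s(Ef)=E\,Uf$ vanishes at the cusps. Moreover, $Ef$ is integral and $c_{i,P}(Ef)=0$ for $i\ge1$. Thus \eqref{eq:sharp} also gives $E\,Uf\in5\Lambda$. By induction, $E\,U^\alpha f\in5^\alpha\Lambda$. This proves \eqref{eq:E6} and \eqref{eq:AS}.
\end{proof}

\end{document}
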